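\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PA}{\mathrm{PA}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ACA}{\mathrm{ACA}_0}
\newcommand{\USB}{\mathrm{USB}}
\newcommand{\Diag}{\textnormal{-Diag}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\qcr}[1]{\ulcorner #1\urcorner}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\epsK}{\mathrel{\varepsilon^K}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

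\title{Finite axiomatizations require truth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The usual way to compress an axiom scheme into one axiom is to introduce a truth predicate and to say that every instance of the scheme is true. This is the idea behind the following classical result of Kleene \cite{Kleene} and of Craig and Vaught \cite{CV}.

\begin{theorem}
Every r.e.\ theory in a finite language with no finite models has a finitely axiomatized conservative extension in a language with additional predicates.
\end{theorem}

The best known finite extensions of $\PA$ and $\ZF$, namely $\ACA$ and G\"odel--Bernays set theory, have no truth predicate among their primitives. Nevertheless they define one, by a method of Mostowski \cite{Mostowski}. Some new vocabulary is unavoidable: by theorems of Ryll-Nardzewski \cite{RN} and Montague \cite{Montague}, neither $\PA$ nor $\ZF$ has a consistent finite extension in its own language. We ask whether the new vocabulary must always amount to truth.

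Questions of this kind are the subject of a paper by {\L}e{\l}yk and Wcis{\l}o \cite{LW}. They point to three standard applications of truth predicates: consistency proofs, finite axiomatizations and recursive saturation. Generalizing a theorem of Kossak \cite{Kossak}, they show that truth is indispensable for the third, and they characterize several semantic notions by model-theoretic properties. The first two applications are not treated there. Pakhomov and Visser \cite{PV} showed that an r.e.\ theory which is not finitely axiomatizable has no minimal finite extension, even up to definability. Our main result says that, for the standard foundational theories, all the finite extensions nevertheless have truth in common.

\begin{theorem}\label{main}
Let $U$ be a sequential theory with full induction, such as $\PA$, second-order arithmetic, $\ZF$ or Kelley--Morse set theory. Then every finitely axiomatized extension of $U$, in any language, defines satisfaction for the language of $U$.

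More generally, an extension $V$ of $U$ in a finite language defines satisfaction for the language of $U$ if and only if $U$ follows from theorems of $V$ of bounded quantifier complexity.
\end{theorem}

To define satisfaction is to prove $\forall x\,(S(\qcr{\phi},x)\equiv\phi(x))$ for one formula $S$ and all formulae $\phi$ of the original language. The extension need not be sound or conservative, and it need not prove any induction for the new symbols. If there are no new symbols, Tarski's theorem turns Theorem \ref{main} into the results of Ryll-Nardzewski and Montague and their strengthening by Rabin \cite{Rabin}. So the undefinability of truth is exactly the obstruction behind those results.

In arithmetic we can also treat theories which do not contain induction, provided that we then add induction for the new symbols. We write $\PA(\Lang)$ for $\PA$ with induction for all $\Lang$-formulae.

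\begin{theorem}\label{second}
Let $U$ be an arithmetical theory which does not follow from any consistent arithmetical sentence. If $A$ is a sentence of a language $\Lang\supseteq\Lang_{\PA}$ and $A\vdash U$, then $\PA(\Lang)+A$ defines satisfaction for arithmetic.
\end{theorem}

In both theorems the finitely many axioms have to prove $U$ by themselves. If the extended induction scheme is allowed to help, as it usually does in consistency proofs, truth becomes dispensable for \emph{every} r.e.\ theory.

\begin{theorem}\label{third}
Let $U\supseteq\PA$ be an r.e.\ arithmetical theory. There is a sentence $\Phi_U$ with one new unary function symbol $f$ such that:
\begin{enumerate}
\item $\PA(f)+\Phi_U\vdash U$;
\item every countable model of $U$ expands to a model of $\PA(f)+\Phi_U$;
\item if $(M,f)\models\PA(f)+\Phi_U$, then $f$ is not definable in $M$, and no satisfaction predicate for arithmetic is definable in $(M,f)$.
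\end{enumerate}
\end{theorem}

For instance, uniform reflection for $\PA$ follows from full induction and one axiom which never yields a truth predicate. The theorem also bears on Kossak's problem of a converse to Tarski's theorem \cite{Kossak}, which we understand as follows. Suppose that a sentence $\Phi(X)$ is consistent with $\PA(X)$ and guarantees that $X$ is undefinable. Must a satisfaction class be definable from $X$? The answer is negative.

The paper is organized as follows. Section 2 fixes the terminology and isolates the consequence of induction that we need, a separation scheme.

In Section 3 we prove Theorem \ref{main}, for arbitrary interpretations and also for single models. The proof uses existentially closed models, whose role in arithmetic goes back to Rabin \cite{Rabin}. It is analogous to the results in bounded arithmetic which derive a non-uniform collapse of the polynomial hierarchy from finite axiomatizability \cite{KPT,Zambella}.

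In Section 4 we derive Theorem \ref{second} from a dichotomy for single sentences. We use a counting argument familiar from the theory of bounded queries \cite{BGGO} and the construction of paths from \cite{SS}.

In Section 5 we prove Theorem \ref{third}. The tower of trees used there comes from Harrington's solution of McLaughlin's conjecture (see \cite{Gerdes,Simpson}), which already gives a counterexample to the converse of Tarski's theorem in the standard model. Our contribution is to build an arbitrary theory into the tower and to construct and analyse its paths in nonstandard models. Section 6 contains a summary and open problems.

\section{Preliminaries}

\subsection{Complexity and interpretations}

Languages are finite unless we say otherwise. A formula is $\Sigma_n^*$ ($\Pi_n^*$) if it is logically equivalent to a prenex formula with $n$ alternating, possibly empty, blocks of quantifiers, the first of which is existential (universal). We keep $\Sigma_n$ and $\Pi_n$ for the arithmetical hierarchy. A theory is \emph{restricted} if it is axiomatized by $\Sigma_n^*$ sentences for some $n$. The set of $\Sigma^*_n$ sentences with parameters which are true in $\M$ is denoted by $n\Diag(\M)$. Definability in a structure always allows parameters.

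We write $K:U\lhd V$ if $K$ is a one-dimensional, parameter-free interpretation of $U$ in $V$. Its domain is given by a formula $\delta$, and it may translate equality by a congruence. We treat the interpreted language as relational, replacing functions by their graphs. The theory $U^K$ consists of the translations of the axioms of $U$, together with the finitely many sentences saying that $\delta$ is nonempty and that equality is translated by a congruence.

\subsection{Sequential theories and satisfaction}

A theory is \emph{sequential} if, for some formula $x\in y$, it proves that there is an empty set and that any object can be adjoined to any set. Such a theory interprets $S^1_2$. We fix one such interpretation and use it to code syntax. Numerals are expressed by formulae whose complexity does not depend on the number named. The following is a form of the existence of partial satisfaction predicates \cite[Section 2]{Visser}.

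\begin{fact}\label{universal}
Let $V$ be sequential and $m\in\omega$. There is a formula $W_m(q,u,v)$ such that, in every model of $V$, every binary relation which is $\Sigma^*_m$-definable with parameters equals $\{(u,v): W_m(q,u,v)\}$ for some $q$.
\end{fact}

\begin{definition}
Let $V$ be sequential and $K:U\lhd V$. A formula $S(u,x)$ is a \emph{satisfaction predicate for $K$} in $\M\models V$ if, for every $\Lang_U$-formula $\phi(x)$,
\[\M\models\forall x\,\bigl(\delta(x)\to(S(\qcr{\phi},x)\equiv\phi^K(x))\bigr).\]
We say that $V$ \emph{defines satisfaction for $K$} if one parameter-free formula has this property in all models of $V$. If $K$ is the identity, we speak of satisfaction for $\Lang_U$.
\end{definition}

Let $\USB(U)$ be the extension of a sequential theory $U$ by these biconditionals, for a fresh predicate $S$. In the terminology of \cite{LW}, an extension of $U$ defines satisfaction for $\Lang_U$ when it syntactically defines $\USB(U)$ modulo $\Lang_U$. Over $\PA$, one can equivalently use the uniform Tarski biconditionals $\mathrm{UTB}^-$.

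\subsection{Separation}

\begin{definition}
A theory $U$ has \emph{full separation} if there are formulae $P(x,y,w)$ and $x\eps a$ such that $U$ proves:
\begin{itemize}
\item[(P)] $\forall x,y\,\exists w\,P(x,y,w)$, and $P(x,y,w)\wedge P(x',y',w)\to x=x'\wedge y=y'$;
\item[(C)] $\forall x_1,\dots,x_m\,\exists a\,\bigwedge_i x_i\eps a$, for every $m$;
\item[(S)] $\forall a\,\exists b\,\forall x\,\bigl(x\eps b\equiv (x\eps a\wedge\phi(x))\bigr)$, for every $\Lang_U$-formula $\phi(x)$.
\end{itemize}
\end{definition}

Zermelo set theory and its extensions in the same language are obvious examples. A sequential theory has \emph{full induction} if it proves induction for all formulae of its language along some interpretation of $S^1_2$.

\begin{proposition}\label{indsep}
Every sequential theory with full induction has full separation.
\end{proposition}
\begin{proof}
Let $P$ be the Kuratowski pairing formula, which satisfies (P) even without extensionality. Read a set $h$ of pairs as a relation between numbers, taken up to numerical equality, and objects. Say that $h,n$ \emph{list} $a$ if $h$ relates each $i<n$ to at most one object, and every member of $a$ is related to some $i<n$. Put $x\eps a$ if $x\in a$ and $a$ is listed. Finitely many adjunctions give (C).

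For (S), take an empty $b$ if $a$ is not listed. Suppose that $h,n$ list $a$. By induction on $j\le n$, there is a set whose members are the $x\in a$ which satisfy $\phi$ and are related to some $i<j$. Each step needs at most one adjunction. The set obtained for $j=n$ is listed by $h,n$, so it is as required.
\end{proof}

Given $P$, let $P_m(x_1,\dots,x_m,w)$ say that $w$ codes the tuple $\bar x$ by iterated pairing, with $P_1(x,w):=(x=w)$. This formula is existential in $P$. For a formula $\phi(\bar x)$ with $m\geq 1$ variables (we add a dummy variable to sentences), put
\[\phi^\circ(w):=\forall\bar x\,\bigl(P_m(\bar x,w)\to\phi(\bar x)\bigr).\]
By (P), the theory $U$ proves
\begin{equation}\label{tuples}
\phi(\bar x)\equiv\exists w\,\bigl(P_m(\bar x,w)\wedge\phi^\circ(w)\bigr).
\end{equation}

\subsection{Recursion theory in models of arithmetic}

The definable sets of a model of $\PA(\Lang)$ form a model of $\ACA$, so elementary recursion theory is available there. When we work in such a model, the words ``computable'', ``finite'' and ``string'' have their internal meaning, and indices may be nonstandard. For $n\in\omega$, let $Z_n$ be the $n$-th jump of the empty set. By Post's theorem, every arithmetically definable relation is computable in some $Z_n$. We write $Y\res k$ for the string of the first $k$ values of a function or of the characteristic function of a set.

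\section{Restricted theories and satisfaction}

By Proposition \ref{indsep}, Theorem \ref{main} is a special case of the first part of the next theorem, with $K$ the identity. Allowing other interpretations covers sequential extensions with new sorts of objects.

\begin{theorem}\label{general}
Let $U$ have full separation, let $V$ be sequential and let $K:U\lhd V$.
\begin{enumerate}
\item $V$ defines satisfaction for $K$ if and only if, for some $k$, the $\Sigma^*_k$ consequences of $V$ imply $U^K$.
\item A model $\M\models V$ has a definable satisfaction predicate for $K$ if and only if $k\Diag(\M)\vdash U^K$ for some $k$.
\end{enumerate}
\end{theorem}

The core of the proof is a lemma in which the interpreting theory need not be sequential.

\begin{lemma}\label{collapse}
Let $U$ have full separation, let $V$ be a restricted theory in a possibly infinite language, and let $K:U\lhd V$. There is $n$ such that, in every $\M\models V$, every formula $\phi^K$ is equivalent on $\delta$ to a $\Sigma^*_n$ formula with parameters.
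\end{lemma}
\begin{proof}
Write the axioms of $V$ in prenex form with a bounded number of blocks. Let $\Gamma$ consist of the subformulae of these axioms, of $\delta$, and of the translations of $P$, of $\varepsilon$ and of the atomic formulae. Choose $n$ with $\Gamma\subseteq\Sigma_n^*\cap\Pi^*_n$. Add a predicate for each member of $\Gamma$, and define it from the predicates for its immediate subformulae. These definitions are $\forall\exists$ sentences, and the axioms of $V$ become atomic. Existential formulae of the new language abbreviate $\Sigma_n^*$ formulae of the old one.

We may therefore assume that $V$ is a $\forall\exists$ theory and that $\delta$, $P^K$, $\varepsilon^K$ and the translations of atomic formulae are quantifier-free. We show that every $\phi^K$ is then existentially definable.

Fix $\M\models V$, and let $T$ be the set of all $\forall\exists$ sentences with parameters from $\M$ which are true in $\M$. Thus $T\vdash V$. From now on, existential and universal formulae may contain parameters from $\M$. We use two standard facts about $\forall\exists$ theories \cite[Section 8.2]{Hodges}.
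\begin{itemize}
\item Every model of $T$ extends to an existentially closed model of $T$.
\item If $\E$ is such a model and $b\in\E$ satisfies a universal formula $\eta(z)$, then $b$ satisfies an existential formula $\theta(z)$ such that $T\vdash\theta(z)\to\eta(z)$.
\end{itemize}

Call an $\Lang_U$-formula $\phi$ \emph{tame} if both $\phi^K$ and $\neg\phi^K$ are equivalent on $\delta$ to existential formulae, provably in $T$. We show that all formulae are tame. Atomic formulae are tame, and tameness is preserved by the connectives. So let $\psi(\bar x)=\forall y\,\phi(\bar x,y)$, where $\phi$ is tame. Then $\neg\psi^K$ is equivalent to an existential formula. Consequently
\[\delta(w)\wedge(\psi^\circ)^K(w)\]
is $T$-equivalent to a universal formula $\pi(w)$. By \eqref{tuples}, it is enough to show that $\pi$ is $T$-equivalent to an existential formula.

By (C) and compactness, some elementary extension of $\M$ has an element $a$ in $\delta$ such that $w\epsK a$ for all $w\in\delta^{\M}$. Extend it to an existentially closed model $\E$ of $T$. Since $\E\models V$, the translation of (S) holds in $\E$. So there is $b$ such that
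\[\E\models\forall w\,\Bigl(\delta(w)\to\bigl(w\epsK b\equiv (w\epsK a\wedge\pi(w))\bigr)\Bigr).\]
In particular, $b$ satisfies the universal formula
\[\eta(z):=\forall w\,\bigl(\delta(w)\wedge w\epsK z\to\pi(w)\bigr).\]
Take an existential $\theta(z)$ with $\E\models\theta(b)$ and $T\vdash\theta(z)\to\eta(z)$, and put
\[\chi(w):=\delta(w)\wedge\exists z\,\bigl(\theta(z)\wedge w\epsK z\bigr).\]
This formula is existential, and $T\vdash\chi(w)\to\pi(w)$.

For the converse, suppose that $w\in\M$ and $\M\models\pi(w)$. The sentence $\pi(w)$ belongs to $T$, so it holds in $\E$. Hence $w\epsK b$, and so $\E\models\chi(w)$. It follows that the universal sentence $\neg\chi(w)$ does not belong to $T$, which means that $\M\models\chi(w)$. We have shown that
\[\M\models\forall w\,(\pi(w)\to\chi(w)).\]
Since $\pi$ is universal and $\chi$ is existential, this is a $\forall\exists$ sentence. It therefore belongs to $T$, which completes the induction.
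\end{proof}

The parameters given by Lemma \ref{collapse} depend on the formula and on the model. The next lemma removes them. It is essentially Mostowski's truth definition \cite{Mostowski}; a similar elimination of parameters appears in \cite[Section 4]{LW}.

\begin{lemma}\label{truthdef}
Let $V$ be sequential, $K:U\lhd V$ and $n\in\omega$. There is a parameter-free formula $S_n(u,x)$ with the following property. If $\M\models V$ and every $\phi^K$ is equivalent on $\delta^{\M}$ to a $\Sigma_n^*$ formula with parameters, then $S_n$ is a satisfaction predicate for $K$ in $\M$.
\end{lemma}
\begin{proof}
An \emph{assignment for $u$} is a function, in the sense of $V$, which maps the variables occurring in the formula $u$ into $\delta$. For a standard formula $\phi$, let $R_\phi(v,\alpha)$ say that $v$ codes a subformula $\psi$ of $\phi$, that $\alpha$ is an assignment for $\phi$, and that $\psi^K$ holds of the values of $\alpha$. This is a finite disjunction over $\psi$. If $\M$ is as in the statement, $R_\phi$ is therefore $\Sigma^*_m$-definable with parameters, where $m$ depends neither on $\phi$ nor on $\M$.

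Let $W_m$ be as in Fact \ref{universal}. Say that $q$ is \emph{good for $u$} if $W_m(q,\cdot,\cdot)$ satisfies Tarski's clauses for all subformulae of $u$ and all assignments for $u$, with atomic formulae evaluated according to $K$. Since $\Lang_U$ is finite, this is expressed by a single formula. Let $S_n(u,x)$ say:
\begin{quote}
there are $q$ good for $u$ and an assignment $\alpha$ for $u$ with constant value $x$ such that $W_m(q,u,\alpha)$.
\end{quote}
If $\phi$ is standard, its subformulae and variables in the sense of $\M$ are the real ones, and every tuple from $\delta$ of the right length is given by an assignment. So any $q$ which defines $R_\phi$ is good for $\qcr{\phi}$. Conversely, by external induction on subformulae, every $q$ good for $\qcr{\phi}$ agrees with $R_\phi$ on subformulae of $\phi$ and assignments for $\phi$. Hence $S_n(\qcr{\phi},x)\equiv\phi^K(x)$ holds on $\delta$.
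\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
For the implications from right to left, apply Lemma \ref{collapse} to the $\Sigma^*_k$ consequences of $V$, or to $k\Diag(\M)$. Then apply Lemma \ref{truthdef}.

Conversely, let $S$ be a satisfaction predicate for $K$ in all models of $V$, or in $\M$. For every $\Lang_U$-formula $\phi(\bar x)$ put
\[\phi^S(\bar x):=\exists w\,\bigl(\delta(w)\wedge P_m^K(\bar x,w)\wedge S(\qcr{\phi^\circ},w)\bigr).\]
These formulae have bounded complexity, and $\phi^S$ is equivalent to $\phi^K$ on $\delta$ by \eqref{tuples}. So the universal closures, relativized to $\delta$, of the following formulae are provable in $V$, or true in $\M$:
\begin{itemize}
\item $\phi^S\equiv\phi^K$, for atomic $\phi$;
\item $(\neg\phi)^S\equiv\neg\phi^S$ and $(\phi\wedge\psi)^S\equiv\phi^S\wedge\psi^S$;
\item $(\exists y\,\phi)^S\equiv\exists y\,(\delta(y)\wedge\phi^S)$;
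\item $\phi^S$, for $\phi\in U$.
\end{itemize}
They have bounded complexity. Together with the finitely many sentences about $\delta$ and equality, they imply $\phi^S\equiv\phi^K$ for all $\phi$, by induction on formulae. Hence they imply $U^K$.
\end{proof}

Although $U$ has no weakest finite extension, we now see that it has a weakest restricted one.

\begin{corollary}
Let $U$ be a sequential theory with full induction. Then $\USB(U)$ is restricted, and every restricted extension of $U$ in a finite language syntactically defines $\USB(U)$ modulo $\Lang_U$.
\end{corollary}
\begin{proof}
To axiomatize $\USB(U)$, add the sentences $\forall x\,(S(\qcr{\phi},x)\equiv\phi^S(x))$ to the list in the last proof. The second claim is Theorem \ref{main}.
\end{proof}

\begin{remark}
The finiteness of the language is needed in Theorem \ref{general}. If we add a predicate for every arithmetical formula, $\PA$ becomes a $\forall\exists$ theory, and it still defines no satisfaction predicate.
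\end{remark}

\section{Arbitrary arithmetical theories}

Theorem \ref{second} is a consequence of the following dichotomy. Indeed, the sentence $\beta$ below implies all arithmetical consequences of $A$, by the L\"owenheim--Skolem theorem.

\begin{theorem}\label{dichotomy}
Let $A$ be a sentence of a language $\Lang\supseteq\Lang_{\PA}$. If $\PA(\Lang)+A$ does not define satisfaction for arithmetic, then there is a consistent arithmetical sentence $\beta$ such that every countable model of $\beta$ expands to a model of $A$.
\end{theorem}

The idea is to find an initial segment of a model in which an arithmetically definable function bounds the witnesses for $A$. Expanding a model then amounts to finding a path through a binary tree.

\begin{proof}
\textbf{Step 1: a normal form.} Replace the new function symbols by their graphs, and add predicates for the subformulae of $A$ as in Lemma \ref{collapse}. Merge all non-arithmetical predicates into one set $Y$, using a bijective pairing function. Then $A$ becomes a sentence $\forall\bar x\,\exists\bar y\,\theta$, where $\theta$ is quantifier-free in $Y$ and the pairing function.

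For a binary string $\rho$ and a code $x$ of the tuple $\bar x$, let $D(x,\rho)$ say: there are $\bar y<|\rho|$ such that $\theta(\bar x,\bar y)$ consults $Y$ only below $|\rho|$ and is true when $Y$ is read as $\rho$. This is an elementary relation, preserved when $\rho$ is extended. It has two further properties.
\begin{itemize}
\item[(N1)] A fixed $\Lang$-formula defines, in every model of $\PA(\Lang)+A$, a set $Y$ such that $\forall x\,\exists y\,D(x,Y\res y)$.
\item[(N2)] Suppose that $M\models I\Delta_0+\exp$, that $Y\subseteq M$, and that for every $x$ some coded initial segment $\rho$ of $Y$ satisfies $D(x,\rho)$. Then $M$ expands to a model of $A$.
\end{itemize}

\textbf{Step 2: a jump which $Y$ does not compute.} The $Y$-computable relations have definitions of bounded complexity with parameters. So, by Lemma \ref{truthdef} and our assumption, there is a model $\M\models\PA(\Lang)+A$ in which $Y$ does not compute all the $Z_j$. Fix $n$ such that $Y$ computes $Z_n$ but not $Z_{n+1}$. Passing to an elementary extension, we may assume that $\M$ is nonstandard. Let $M$ be its arithmetical reduct.

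Choose a strictly increasing $Y$-computable function $F$ in $\M$ such that:
\begin{itemize}
\item $F(y)>2^y$ and $D(y,Y\res F(y))$ for all $y$;
\item if $n\geq1$, then $F(y)$ bounds a witness for the outer quantifier of every true $\Sigma_n$ sentence whose code and parameters are at most $y$.
\end{itemize}
The second requirement can be met because $Y$ computes $Z_n$. By the Tarski--Vaught test, every initial segment closed under $F$ is $\Sigma_n$-elementary in $M$. If such a segment is proper, it satisfies $B\Sigma_{n+1}+\exp$ \cite[Chapter 10]{Kaye}.

Write $Z_{n+1}=\{x:\exists s\,\pi(x,s)\}$ with $\pi\in\Pi_n$. For $x\in Z_{n+1}$, let $t(x)$ be the least such $s$. The relation $t(x)=s$ is $Y$-computable. A \emph{$c$-chain for $a$} is a sequence $x_1,\dots,x_c\le a$ of elements of $Z_{n+1}$ such that, with $s_0=a$ and $s_i=t(x_i)$,
\[F(s_{i-1})<s_i\qquad(1\le i\le c).\]

\emph{Claim.} For every $c\in\omega$, arbitrarily large $a\in M$ have a $c$-chain.

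This is trivial for $c=0$. Suppose that it holds for $c$, but that no $a\geq a_0$ has a $(c+1)$-chain. Given $x$, search with oracle $Y$ for some $a\geq\max(x,a_0)$ and a $c$-chain for $a$. If $x\in Z_{n+1}$, then $t(x)\le F(s_c)$, since otherwise appending $x$ would give a $(c+1)$-chain. Thus $Y$ computes $Z_{n+1}$. This contradiction proves the claim.

\textbf{Step 3: an initial segment.} By overspill, some $a$ has a $c$-chain with $c$ nonstandard. Let $p$ be its code, and let
\[I=\{y\in M: y\le s_i\text{ for some }i\in\omega\}.\]
This is a proper initial segment closed under $F$. The $x_i$ are distinct, so $c\le a+1$. Hence $p$ is bounded by an elementary function of $a$, and $p\in I$.

The relation $t(x)=s$ is absolute between $I$ and $M$, and it is $\Sigma_{n+1}$ in $I$. For $y\in I$ put $g(y)=s_{i+1}$, where $i\geq1$ is least with $y\le s_i$. Then $g$ is total on $I$ and is defined there by a $\Sigma_{n+1}$ formula $\gamma(y,z,p)$. Moreover $F(y)\le F(s_i)<g(y)$. So every string $Y\res l$ with $l\in I$ belongs to the binary tree
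\[T_g=\bigl\{\rho:\forall x\le|\rho|\,\bigl(g(x)\le|\rho|\to D(x,\rho\res g(x))\bigr)\bigr\}.\]
Let $\beta$ be the conjunction of a finite axiomatization of $B\Sigma_{n+1}+\exp$ with the sentence: ``for some $p$, the formula $\gamma$ defines a total function $g$ such that $T_g$ has nodes of every length''. Since $I\models\beta$, this sentence is consistent.

\textbf{Step 4: expanding models of $\beta$.} Let $M'\models\beta$ be countable, and let $g$ be as in $\beta$. The tree $T_g$ is $\Delta_{n+1}$ in $M'$, and $\Delta_{n+1}$ relations are closed there under elementarily bounded quantification. Call a string \emph{extendible} if it has extensions in $T_g$ of all greater lengths. The empty string is extendible.

If $\rho$ is extendible and $l\geq|\rho|$, then some extension of $\rho$ of length $l$ is extendible. Otherwise, each of these boundedly many extensions has no continuation in $T_g$ at some level. By $B\Sigma_{n+1}$ one level works for all of them, which contradicts the extendibility of $\rho$.

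Apply this along a cofinal $\omega$-sequence of lengths. We obtain $Y'\subseteq M'$ all of whose bounded initial segments are coded and lie in $T_g$. Then $D(x,Y'\res g(x))$ holds for every $x$, and (N2) applies.
\end{proof}

\section{Axiomatizing without truth}

We now prove Theorem \ref{third}. The sentence $\Phi_U$ will say that $f$ is a path through a computable tree $T_0$. Such a path determines paths through $Z_n$-computable trees $T_n$ for all standard $n$, and the existence of the $n$-th path implies the $n$-th axiom of $U$. At the same time, all these paths are too generic to define truth.

\subsection{Moving a tree down by one jump}

Strings are now finite sequences of numbers. Let $W_i^Z$ be the $i$-th $Z$-r.e.\ set of strings. Let $W^Z_{i,s}$ be the part enumerated in $s$ steps, which consults the oracle only below $s$. Put
\[T_e^Y=\{\sigma:\text{no nonempty initial segment of $\sigma$ is in }W^Y_{e,|\sigma|}\}.\]
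For every $e$, this is a $Y$-computable tree containing the empty string. Its paths are the functions with no nonempty initial segment in $W_e^Y$.

The following lemma is a version of Harrington's basic construction \cite{Gerdes,Simpson}. We include a proof because we need the lemma inside $\ACA$.

\begin{lemma}\label{harrington}
There is an algorithm for which $\ACA$ proves the following. For all $Z$ and $e$, it computes from $Z$ a tree $Q=Q(Z,e)$, and there is a $Z'$-computable map $H$ from $T=T_e^{Z'}$ into $Q$ such that:
\begin{enumerate}
\item[(a)] $H(\emptyset)=\emptyset$, and $H$ preserves proper extension and incomparability; in particular $|H(\sigma)|\geq|\sigma|$;
\item[(b)] for every path $g$ through $Q$, there is a path $h$ through $T$ with $H(h\res k)\subset g$ for all $k$;
\item[(c)] if $\sigma\in T$ has length $i+1$, then either $H(\sigma)\in W_i^Z$, or no extension of $H(\sigma)$ in $Q$ belongs to $W_i^Z$;
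\item[(d)] every node of $Q$ with an immediate successor has at least two.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T[s]$ be defined like $T$, with $Z'$ replaced by its enumeration up to stage $s$. For each $\sigma$ and all large $s$, we have $\sigma\in T[s]$ if and only if $\sigma\in T$. Fix a computable list $\sigma_0,\sigma_1,\dots$ of the nonempty strings in which each occurs infinitely often.

At the start of stage $s$ we have a finite tree $Q_s$ with all entries below $2s$, and a map $H_s$ from a finite tree $D_s$ into $Q_s$ which satisfies (a). Some nodes of $D_s$ are marked as \emph{satisfied}. Initially $Q_0=D_0=\{\emptyset\}$. At stage $s$, let $\sigma=\sigma_s$, let $\sigma^-$ be its predecessor and let $i=|\sigma|-1$. We \emph{act for $\sigma$} according to the first case that applies, if any.
\begin{enumerate}
\item If $\sigma\in D_s\setminus T[s]$, remove $\sigma$ and its extensions from the domain.
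\item If $\sigma\in T[s]\setminus D_s$ and $\sigma^-\in D_s$, add the nodes $H_s(\sigma^-)\cat\langle 2s\rangle$ and $H_s(\sigma^-)\cat\langle 2s+1\rangle$ to $Q$. Add $\sigma$ to the domain, unsatisfied, with the first of these nodes as its value.
\item If $\sigma\in D_s$ is unsatisfied and some $\tau\in Q_s\cap W^Z_{i,s}$ extends $H_s(\sigma)$, change the value at $\sigma$ to the least such $\tau$. Mark $\sigma$ as satisfied, and remove its proper extensions from the domain.
\end{enumerate}
Each case preserves (a). Let $Q=\bigcup_sQ_s$. A node ending in $2s$ or $2s+1$ can enter $Q$ only at stage $s$, so $Q$ is $Z$-computable. Property (d) is clear.

By induction on length, we act only finitely often for each $\sigma\in T$, and $\sigma$ eventually stays in the domain. Indeed, suppose that we no longer act for its proper initial segments and that $\sigma\in T[s]$ from now on. Then $\sigma$ is not removed again, it is added if it is absent, and case 3 applies to it at most once. Conversely, by case 1, a string which eventually stays in the domain belongs to $T$.

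For $\sigma\in T$ let $H(\sigma)=\lim_sH_s(\sigma)$. This map is $Z'$-computable and satisfies (a). If $\sigma$ is satisfied in the end, then $H(\sigma)\in W_i^Z$. If not, then no extension of $H(\sigma)$ in $Q$ is in $W_i^Z$, or case 3 would eventually apply. This gives (c).

For (b), let $g$ be a path through $Q$, and suppose that $\sigma\in T$ and $H(\sigma)\subset g$. It is enough to find an immediate successor $\sigma'\in T$ of $\sigma$ with $H(\sigma')\subset g$. Such a successor is unique by (a), and $h$ is then obtained by arithmetical induction and comprehension.

Let $s_0$ be the stage following the last action for $\sigma$, or $0$ if $\sigma=\emptyset$. No proper extension of $\sigma$ is in $D_{s_0}$. New nodes enter $Q$ only as immediate successors of current values. So, for arbitrarily large $s\geq s_0$, some value of $H_s$ is an initial segment of $g$ which properly extends $H(\sigma)$. For such $s$, (a) gives an immediate successor $\sigma'\in D_s$ of $\sigma$ with $H_s(\sigma')\subset g$.

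Let $r$ be the last stage before $s$ at which $\sigma'$ was added to the domain. Then $r\geq s_0$, so $H_s(\sigma')$ extends $H(\sigma)\cat\langle2r\rangle$. Hence $2r=g(|H(\sigma)|)$. Thus $r$ and $\sigma'=\sigma_r$ do not depend on $s$, and $\sigma'$ is never removed after stage $r$. It follows that $\sigma'\in T$ and $H(\sigma')\subset g$.
\end{proof}

\subsection{The tower of trees}

Fix an r.e.\ theory $U\supseteq\PA$. List its axioms, inserting trivial sentences, so that the $n$-th one is $\Pi_{n+1}$. By Post's theorem there is a computable sequence $d_0,d_1,\dots$ such that $U$ is equivalent over $\PA$ to the set of sentences $d_n\notin Z_{n+1}$, for $n\in\omega$.

Let $\hat b$ be the string consisting of $b+1$ copies of $b$. By the recursion theorem with parameters, there is a computable sequence $e_0,e_1,\dots$ such that, for each $n$, the following is provable in $\ACA$ for all $Z$:
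\begin{quote}
a string is in $W^Z_{e_n}$ if and only if either $d_n\in Z'$, or it is not an initial segment of any $\hat b\cat\tau$ with $\tau\in Q(Z,e_{n+1})$.
\end{quote}
This condition is r.e.\ in $Z$, uniformly in the indices, because $Q(Z,e)$ is computable from $Z$ for every $e$.

For $n\in\omega$, put $T_n=T^{Z_n}_{e_n}$ and $Q_n=Q(Z_n,e_{n+1})$. Let $H_n:T_{n+1}\to Q_n$ be the map from Lemma \ref{harrington}. All these objects have arithmetical definitions, and for each $n$ the theory $\ACA$ proves:
\begin{itemize}
\item[(T1)] if $d_n\notin Z_{n+1}$, then $\hat b\cat\tau\in T_n$ for all $b$ and all $\tau\in Q_n$;
\item[(T2)] if $T_n$ has a path, then $d_n\notin Z_{n+1}$, and the path has the form $\hat b\cat g$, where $g$ is a path through $Q_n$.
\end{itemize}
We let $\Phi_U$ be the sentence $\forall k\ (f\res k\in T_0)$.

\begin{definition}
A \emph{thread} in $M\models U$ is an external sequence $(b_n,f_n)_{n\in\omega}$, with $b_n\in M$ and $f_n:M\to M$, such that for all $n\in\omega$ and $k\in M$:
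\begin{itemize}
\item $f_n\res k$ is coded in $M$ and belongs to $T_n$;
\item $G_n(f_{n+1}\res k)\subset f_n$, where $G_n(\sigma)=\hat b_n\cat H_n(\sigma)$.
\end{itemize}
\end{definition}

By (T1), $G_n$ maps $T_{n+1}$ into $T_n$. It is $Z_{n+1}$-computable in $M$, with the parameter $b_n$, and it preserves extension and incomparability. We can write $f_n=\hat b_n\cat g_n$. By (a), $g_n$ is the union of the strings $H_n(f_{n+1}\res k)$, so its initial segments lie in $Q_n$.

\begin{lemma}\label{threads}
\begin{enumerate}
\item If $(M,f)\models\PA(f)+\Phi_U$, then $M\models U$ and $f=f_0$ for some thread.
\item Every countable model of $U$ has a thread.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, work in the model of $\ACA$ formed by the definable sets of $(M,f)$. Given a path $f_n$ through $T_n$, (T2) shows that $d_n\notin Z_{n+1}$ and provides $b_n$ and $g_n$. Lemma \ref{harrington}(b) then provides $f_{n+1}$.

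For the second part, let $b_0<b_1<\cdots$ be cofinal in $M$. For $m\geq n$ put
\[\rho_{n,m}=G_n(G_{n+1}(\cdots G_m(\emptyset)\cdots))\in T_n.\]
These strings increase with $m$, and $|\rho_{n,m}|>b_m$. So $f_n=\bigcup_m\rho_{n,m}$ is a total function on $M$. Given $k\in M$, choose $m>n$ with $f_{n+1}\res k\subseteq\rho_{n+1,m}$. Then $G_n(f_{n+1}\res k)\subseteq\rho_{n,m}\subset f_n$.
\end{proof}

Fix a thread in $M$. A relation $R$ on $M$ is \emph{of level $n$} if there are a function $\ell$ and a predicate $C$, both $Z_n$-computable in $M$, such that
\[R(\bar x)\iff C(f_n\res\ell(\bar x),\bar x).\]
The next lemma assumes no induction for the functions $f_n$.

\begin{lemma}\label{levels}
Every relation definable in $(M,f_0)$ is of level $n$ for some $n\in\omega$.
\end{lemma}
\begin{proof}
The graphs of $+$, $\times$ and $f_0$, the order and equality are of level $0$. Relations of level $n$ are closed under Boolean operations and substitution of parameters. They are also of level $n+1$, because $f_n\res l=G_n(f_{n+1}\res l)\res l$. It remains to treat quantifiers.

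Let $R(\bar x,y)$ be of level $n$, witnessed by $\ell$ and $C$. Consider the set of strings $\tau$ for which there is $y$ such that
\[|\hat b_n\cat\tau|\geq\ell(\bar x,y)\quad\text{and}\quad C\bigl((\hat b_n\cat\tau)\res\ell(\bar x,y),\bar x,y\bigr).\]
It equals $W^{Z_n}_{i(\bar x)}$ for a function $i$ which is computable in $M$. Put $\sigma=f_{n+1}\res(i(\bar x)+1)$. We claim that
\[\exists y\,R(\bar x,y)\iff H_n(\sigma)\in W^{Z_n}_{i(\bar x)}.\]
The implication from right to left holds because $\hat b_n\cat H_n(\sigma)\subset f_n$. If $R(\bar x,y)$ holds for some $y$, then all sufficiently long initial segments of $g_n$ belong to $W^{Z_n}_{i(\bar x)}$. They lie in $Q_n$ and extend $H_n(\sigma)$, so Lemma \ref{harrington}(c) gives the right-hand side. That side is a relation of level $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
Item 1 follows from Lemma \ref{threads}.

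For item 2, take a thread in a countable model $M\models U$. Clearly $(M,f_0)\models\Phi_U$. Let $R\subseteq M$ be definable in $(M,f_0)$, and let $a\in M$. By Lemma \ref{levels}, $R$ is of some level $n$. The function $\ell$ has a bound $l$ on $[0,a]$, so $R\cap[0,a]$ is definable in $M$ from the parameter $f_n\res l$. Hence $R$ has a least element if it is nonempty. Thus $(M,f_0)\models\PA(f)$.

For item 3, take a thread with $f_0=f$. Let $G^n=G_0\circ\dots\circ G_{n-1}$, with $G^0$ the identity. This is a $Z_n$-computable map on $T_n$ which preserves incomparability. Therefore
\begin{equation}\label{decode}
f_n\res k\ \text{ is the unique $\sigma\in T_n$ of length $k$ with }\ G^n(\sigma)\subset f.
\end{equation}

Suppose that $f$ is definable in $M$. Then it is $Z_n$-computable for some $n$, and so are $f_n$ and $g_n$, by \eqref{decode}. Choose $i\in M$ with $W^{Z_n}_i=\{\tau:\tau\not\subset g_n\}$. The node $H_n(f_{n+1}\res(i+1))$ lies on $g_n$, so it is not in $W_i^{Z_n}$. By (d), one of its immediate successors in $Q_n$ is in $W_i^{Z_n}$. This contradicts (c).

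Finally, every subset of $M$ definable in $(M,f)$ has the form
\begin{equation}\label{normal}
\{x:\exists k\ \psi(\langle f\res k,p,x\rangle)\},
\end{equation}
where $\psi$ is an arithmetical formula and $p\in M$. Indeed, let the set be of level $n$. By \eqref{decode}, we can let $\psi(\langle\rho,p,x\rangle)$ say that $\rho=G^n(\sigma)$ for some $\sigma\in T_n$ of length $\ell(x)$ with $C(\sigma,x)$. Here $p$ collects all the parameters.

Suppose that a satisfaction predicate $S$ for arithmetic is definable in $(M,f)$. Then so is the set
\[R=\bigl\{\langle u,p\rangle:\neg\exists k\ S\bigl(u,\langle f\res k,p,\langle u,p\rangle\rangle\bigr)\bigr\}.\]
Represent $R$ as in \eqref{normal}, and put $x=\langle\qcr{\psi},p\rangle$. Then
\[x\in R\iff\exists k\ \psi(\langle f\res k,p,x\rangle)\iff\exists k\ S(\qcr{\psi},\langle f\res k,p,x\rangle)\iff x\notin R,\]
a contradiction.
\end{proof}

\begin{corollary}
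There is a sentence $\Phi(X)$, with one new predicate, such that:
\begin{itemize}
\item every countable model of $\PA$ expands to a model of $\PA(X)+\Phi(X)$;
\item no model of $\PA$ has a definable set satisfying $\Phi$;
\item no model of $\PA(X)+\Phi(X)$ has a definable satisfaction class which decides all standard formulae.
\end{itemize}
\end{corollary}
\begin{proof}
Let $\Phi(X)$ say that $X$ is the graph of a function satisfying $\Phi_{\PA}$. For the second item, note that a definable set automatically satisfies $\PA(X)$.
\end{proof}

\section{Summary and open problems}

The table collects our three results. In each row $A$ is a single sentence of a language $\Lang$ which extends the language of $U$.

\begin{center}
\small
\begin{tabular}{p{4.6cm}p{2.9cm}p{4.9cm}}
\toprule
The theory $U$ & How $U$ is proved & Satisfaction for $\Lang_U$\\
\midrule
sequential, with full induction & $A\vdash U$ & always defined by $A$\\[3pt]
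arithmetical, with no consistent finite arithmetical extension & $A\vdash U$ & always defined by $\PA(\Lang)+A$\\[3pt]
any r.e.\ arithmetical extension of $\PA$ & $\PA(\Lang)+A\vdash U$ & for a suitable conservative choice of $A$, definable in no model\\
\bottomrule
\end{tabular}
\end{center}

So truth is needed to compress the induction scheme into a single axiom. Once induction is granted for the new symbols, no further r.e.\ set of arithmetical axioms needs it. We leave the following questions open.

\begin{enumerate}
\item[Q1] Theorem \ref{main} uses induction in $U$, and Theorem \ref{second} uses it in the extension.

\textit{For which r.e.\ sequential theories does every finite extension define satisfaction?}

\item[Q2] Lemma \ref{collapse} applies to all interpreting theories, but Lemma \ref{truthdef} needs sequentiality.

\textit{Can a finitely axiomatized theory which is not sequential interpret $\PA$ without defining satisfaction for that interpretation?}

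\item[Q3] The expansions produced in Theorem \ref{dichotomy} need not be definable. Making them definable would give a converse to Tarski's theorem in which undefinability is required in all models of a weak arithmetic.

\textit{Suppose that $\PA(\Lang)+A$ does not define satisfaction for arithmetic. Does some model of $I\Delta_0+\exp$ have a definable expansion to a model of $A$?}

\item[Q4] The proof of Theorem \ref{third} is specific to arithmetic.

\textit{Does Theorem \ref{third} hold for extensions of $\mathrm{ZFC}$, with separation and replacement for the new symbol in place of induction?}
\end{enumerate}

\end{document}
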